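\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\qb}[2]{\{#1,#2\}_\hbar}
\newcommand{\psin}{\psi_{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

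\title[From the matrix model to the relativistic membrane]{The large-$N$ limit from the matrix model to the relativistic membrane: strong convergence for embedded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of the Goldstone--Hoppe matrix model are shown to converge strongly to the relativistic membrane in light-cone gauge, in any genus, for as long as the membrane remains smooth and embedded. The error in the energy norm is bounded by a multiple of the initial error, plus $O(N^{-1})$ for Berezin--Toeplitz regularisations and $O(N^{-2})$ for symmetrically ordered ones. No regularity is required of the matrices. The rate $N^{-2}$ is optimal, and an example with a transverse self-intersection shows that embeddings cannot be replaced by immersions. The same estimate derives the classical membrane from the quantised bosonic matrix model, with Planck constant $\ep$, in the joint limit $N\to\infty$, $\ep N^3\to0$.
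\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The matrix model and the membrane equation}
The \textit{matrix model} of Goldstone and Hoppe~\cite{Hoppe} is a mechanical system whose configuration is a tuple $X=(X_1,\dots,X_d)$ of Hermitian $N\times N$ matrices. Its equations of motion are
\begin{equation}\label{MM}
\ddot X_i=\sum_{j=1}^d\qb{\qb{X_i}{X_j}}{X_j},\qquad \qb{B}{B'}:=\frac1{i\hbar}[B,B'].
\end{equation}
The parameter $\hbar$ is of size $1/N$. It measures non-commutativity and is not the physical Planck constant.

Let $\tau:=N^{-1}\Tr$. The normalised Hilbert--Schmidt product and norm are $\ip{B,B'}:=\tau(B^*B')$ and $|B|:=\ip{B,B}^{1/2}$, and $\|B\|$ is the operator norm. Thus
\begin{equation}\label{norms}
|B|\le\|B\|\le N^{1/2}|B|,\qquad |BB'|\le\min\{\|B\|\,|B'|,\ |B|\,\|B'\|\}.
\end{equation}
For arrays of matrices, inner products and squared norms are summed over all entries. The configurations form a real Euclidean space $E$ of dimension $dN^2$, to which the symbols $\nabla$, $D$, $\dv$ and $\Delta$ refer. With
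\[
F_{ij}(X):=\qb{X_i}{X_j},\qquad U(X):=\tfrac14|F(X)|^2,
\]
equation~\eqref{MM} reads $\ddot X=-\nabla U(X)$. Since $U\ge0$, all solutions are global. The system is invariant under the gauge transformations $X\mapsto\Omega X\Omega^*$, $\Omega\in\mathrm U(N)$, and hence preserves the \textit{Gauss constraint}
\begin{equation}\label{Gauss}
\sum_{i=1}^d[X_i,\dot X_i]=0.
\end{equation}

The \textit{membrane equation} is the corresponding field theory. Let $\Sigma$ be a closed connected surface with an area form and associated Poisson bracket $\{\cdot,\cdot\}$. The unknown $x(t,\cdot)\colon\Sigma\to\R^d$ evolves by
\begin{equation}\label{M}
\ddot x_i=\sum_{j=1}^d\{\{x_i,x_j\},x_j\}.
\end{equation}
Under the constraint
\begin{equation}\label{constraint}
\sum_{i=1}^d\dot x_i(0)\,dx_i(0)=d\zeta\quad\text{for some }\zeta\in C^\infty(\Sigma;\R),
\end{equation}
this is the light-cone form of the equation for a timelike extremal three-manifold in $(d+2)$-dimensional Minkowski space, and $x$ collects the transverse coordinates~\cite{Hoppe,AAR}.

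System~\eqref{MM} was introduced in 1982 as a finite-dimensional approximation of~\eqref{M}. In this role it underlies the theory of the supermembrane~\cite{dWHN} and the matrix formulation of M-theory~\cite{BFSS,Taylor}. This paper addresses the question of whether its solutions converge to those of~\eqref{M} as $N\to\infty$. There are two obstacles. The Lipschitz constant of the force in~\eqref{MM} grows like $N^2$. In addition, $U$ vanishes on all commuting tuples, so the energy controls no matrix analogue of the gradient of $x$.

\subsection{Matrix regularisations and Weyl calculus}
Two ways of turning a function into a matrix are used. The first applies to functions on $\Sigma$.

\begin{definition}[Matrix regularisation]\label{regdef}
Let $r\in\{1,2\}$. A \textit{matrix regularisation of order $r$} consists, for $N$ in an infinite set of positive integers, of numbers $\hbar=\hbar_N>0$ and linear maps $Q=Q_N\colon C^\infty(\Sigma;\C)\to\C^{N\times N}$ with $Q1=I$ and $Q\bar f=(Qf)^*$. It is required that, for some $C_0$ and $m$ independent of $N$, one has $C_0^{-1}\le N\hbar\le C_0$ and
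\begin{align}
\|Qf\|&\le C_0\|f\|_{C^m},\label{R1}\\
\big\|Qf\,Qg-Q\big(fg+\tfrac{i\hbar}2\{f,g\}\big)\big\|&\le C_0\hbar^r\|f\|_{C^m}\|g\|_{C^m},\label{R2}\\
\big\|\qb{Qf}{Qg}-Q\{f,g\}\big\|&\le C_0\hbar^r\|f\|_{C^m}\|g\|_{C^m}.\label{R3}
\end{align}
\end{definition}

Berezin--Toeplitz quantisation is a regularisation of order one on every $\Sigma$. The clock and shift matrices give one of order two on the torus, called the \textit{fuzzy torus}, and the half-form correction gives order two in every genus. These examples are recalled in Appendix~\ref{examples}. The map $Q$ acts on arrays entry by entry, and $\{x,x\}$ denotes the array $(\{x_i,x_j\})_{i,j}$.

The second construction applies to functions on the ambient space $\R^d$, whose variable is denoted by $y$.

\begin{definition}[Weyl calculus~\cite{Anderson}]\label{Weyldef}
For $\phi\in C_c^\infty(\R^d;\R)$ and $X\in E$, define the Hermitian matrix
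\[
\phi(X):=(2\pi)^{-d}\int_{\R^d}\widehat\phi(\xi)\,e^{i\xi\cdot X}\,d\xi,\qquad \xi\cdot X:=\sum_i\xi_iX_i,\qquad \widehat\phi(\xi):=\int_{\R^d}e^{-i\xi\cdot y}\phi(y)\,dy.
\]
\end{definition}

The matrices $X_i$ need not commute. The definition is equivariant: $\phi(\Omega X\Omega^*)=\Omega\phi(X)\Omega^*$.

\subsection{Embedded solutions}
The only hypothesis on the membrane, beyond smoothness, is geometric.

\begin{definition}[Embedded solution]
An \textit{embedded solution} on $[0,T]$ is a solution $x\in C^\infty([0,T]\times\Sigma;\R^d)$ of~\eqref{M} such that $x(t,\cdot)$ is an embedding for every $t\in[0,T]$.
\end{definition}

Smooth immersed data satisfying~\eqref{constraint} generate a local solution~\cite{AAR}. Being an embedding is an open condition, so embedded data give an embedded solution on some time interval. For such a solution, every function on the membrane extends to the ambient space.

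\begin{lemma}[Eulerian fields]\label{fields}
Let $x$ be an embedded solution on $[0,T]$. There exist real functions $v_i$ and $\omega_{ij}=-\omega_{ji}$ in $C_c^\infty([0,T]\times\R^d)$ such that
\[
v_i(t,x(t,\sigma))=\dot x_i(t,\sigma),\qquad \omega_{ij}(t,x(t,\sigma))=\{x_i,x_j\}(t,\sigma).
\]
If~\eqref{constraint} holds, there also exists $\phi_0\in C_c^\infty(\R^d;\R)$ with $(\nabla_y\phi_0)(x(0,\sigma))=\dot x(0,\sigma)$.
\end{lemma}

\begin{proof}
By compactness, the surfaces $x(t,\Sigma)$ have tubular neighbourhoods of a common radius. In them $y=x(t,\sigma)+\nu$, with $\nu$ normal to the surface at $x(t,\sigma)$, and $(\sigma,\nu)$ depends smoothly on $(t,y)$. Let $\chi(\nu)$ be a radial cut-off, equal to one near $\nu=0$ and supported within this radius. Set $v:=\chi\,\dot x(t,\sigma)$, $\omega:=\chi\,\{x,x\}(t,\sigma)$ and, at $t=0$, $\phi_0:=\chi\,(\zeta(\sigma)+\dot x(0,\sigma)\cdot\nu)$. On the surface, the normal part of $\nabla_y\phi_0$ agrees with that of $\dot x(0)$ by construction, and the tangential parts agree by~\eqref{constraint}.
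\end{proof}

These fields are fixed from now on. The letter $C$ and the symbol $\lesssim$ stand for constants that depend on $x$, $T$, the chosen fields and $C_0,m$, but never on $N$, on $t\in[0,T]$ or on the matrices.

\subsection{Main results}
Three results are proved. Theorem~\ref{main} gives the convergence of the matrix dynamics, Theorem~\ref{sharp} shows that its rate and its geometric hypothesis are sharp, and Theorem~\ref{quantum} extends it to the quantised model. The distance between a solution $X$ of~\eqref{MM} and a solution $x$ of~\eqref{M} is measured in the energy norm,
\begin{equation}\label{error}
e(t):=|X(t)-Qx(t)|+|\dot X(t)-Q\dot x(t)|+|F(X(t))-Q\{x,x\}(t)|.
\end{equation}

\begin{theorem}[Quantitative large-$N$ convergence]\label{main}
Let $Q$ be a matrix regularisation of order $r$ and let $x$ be an embedded solution on $[0,T]$. There exists $C>0$ such that, for every $N$ and every solution $X$ of~\eqref{MM},
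\begin{equation}\label{mainestimate}
\sup_{t\in[0,T]}e(t)\le C\big(e(0)+\hbar^r\big).
\end{equation}
In particular, $\sup_{[0,T]}e\le CN^{-r}$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{casea} $X(0)=Qx(0)$ and $\dot X(0)=Q\dot x(0)$;
\item\label{caseb} the constraint~\eqref{constraint} holds, $X(0)=Qx(0)$ and $\dot X(0)=(\nabla_y\phi_0)(X(0))$.
\end{enumerate}
In case~\ref{caseb}, the solution $X$ satisfies the Gauss constraint~\eqref{Gauss} exactly.
\end{theorem}

Section~\ref{convergencesection} contains the proof.

\begin{remark}[Scope of the estimate]\leavevmode
\begin{itemize}
\item Estimate~\eqref{mainestimate} needs no smallness of $e(0)$, no bound on $\|X\|$, and neither of the two constraints. It therefore covers perturbations along the flat directions of $U$, which correspond to thin spikes growing out of the membrane~\cite{dWLN}.
\item In cases~\ref{casea} and~\ref{caseb}, the three differences in~\eqref{error} are also $O(N^{1/2-r})$ in operator norm, by~\eqref{norms}. Hence no eigenvalue escapes.
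\item By Proposition~\ref{errorprop} below, $|\phi(X(t))-Q(\phi\circ x(t))|\lesssim_\phi e(0)+\hbar^r$ for every $\phi\in C_c^\infty(\R^d;\R)$. In the standard examples $\tau(Qf)$ tends to the mean of $f$. When $e(0)\to0$, the gauge-invariant observables $\tau(\phi(X(t)))$ then converge to the mean of $\phi$ over the membrane.
\end{itemize}
\end{remark}

\begin{theorem}[Optimality]\label{sharp}
Let $Q$ be the fuzzy torus, for which $r=2$.
\begin{enumerate}[label=(\roman*)]
\item\label{sharpi} (Rate) For $d=4$ and some $T>0$, there is an embedded solution satisfying~\eqref{constraint} such that, in case~\ref{casea}, $N^2|X(t)-Qx(t)|$ has a positive limit for every $t\in(0,T]$.
\item\label{sharpii} (Self-intersection) For $d=3$ and some $T>0$, there is an analytic solution of~\eqref{M} on $[0,T]$ satisfying~\eqref{constraint}, with the following properties. Each $x(t,\cdot)$ is an immersion, and $x(0,\cdot)$ crosses itself transversally along one circle. For even $N$ there are solutions of~\eqref{MM} and~\eqref{Gauss} with $e(0)\le CN^{-1/2}$ and
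\begin{equation}\label{failure}
\liminf_{N\to\infty}\ \min_{\Omega\in\mathrm U(N)}|X(t)-\Omega\,Qx(t)\,\Omega^*|\ge t^2,\qquad t\in[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

Both examples are constructed in Section~\ref{sharpsection}. In the second, the matrices describe a surface that has been reconnected along the circle. No gauge transformation repairs the discrepancy.

The matrix model was devised in order to quantise the membrane. With Planck constant $\ep>0$, the quantised model is
\begin{equation}\label{Schr}
i\ep\p_t\psi=\mathbf H\psi,\qquad \mathbf H:=-\frac{\ep^2}2\Delta+U\quad\text{on }L^2(E),
\end{equation}
and its physical states are the \textit{singlets}, that is, the gauge-invariant wave functions. Let $\mathcal D$ be the space of $\psi\in H^1(E)$ with $(|X|+U^{1/2})\psi\in L^2(E)$. Define the distance to the gauge orbit of the membrane,
\[
\varrho(t,X):=\min_{\Omega\in\mathrm U(N)}|X-\Omega\,Qx(t)\,\Omega^*|,
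\]
and the quantum analogue of $e(t)^2$,
\[
\mathcal E_\ep(t):=\int_E\Big[\tfrac12\big|\big(-i\ep\nabla-v(t,X)\big)\psi\big|^2+\Big(\tfrac14|F(X)-\omega(t,X)|^2+\tfrac12\varrho(t,X)^2\Big)|\psi|^2\Big]dX.
\]

\begin{theorem}[Joint semiclassical and large-$N$ limit]\label{quantum}
Let $Q$ and $x$ be as in Theorem~\ref{main}. There exists $C>0$, independent of $N$ and $\ep$, such that every solution of~\eqref{Schr} with normalised datum $\psin\in\mathcal D$ satisfies
\begin{equation}\label{quantumestimate}
\sup_{t\in[0,T]}\mathcal E_\ep(t)\le C\big(\mathcal E_\ep(0)+\hbar^{2r}+\ep^2N^4\big).
\end{equation}
If~\eqref{constraint} holds and $\ep N^3\le1$, there is a normalised singlet $\psin\in\mathcal D$ for which
\begin{equation}\label{singletestimate}
\sup_{t\in[0,T]}\mathcal E_\ep(t)\le C\big(N^{-2r}+\ep N^3\big).
\end{equation}
\end{theorem}

This is proved in Section~\ref{quantumsection}. As $N\to\infty$ and $\ep N^3\to0$, the probability measure $|\psi(t)|^2dX$ thus concentrates around the gauge orbit of the classical membrane, uniformly on $[0,T]$.

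\begin{remark}[Limitations]
Nothing is asserted about an embedded membrane after its first singularity or self-contact; the surface in Theorem~\ref{sharp}~\ref{sharpii} intersects itself from the start. Theorem~\ref{quantum} concerns the bosonic model at weak coupling. It does not address the supersymmetric conjecture of~\cite{BFSS}, and the condition $\ep N^3\to0$ is not claimed to be optimal.
\end{remark}

\subsection{Existing results}
The relevant literature falls into two groups, concerning the model and the method respectively.

\subsubsection{Membranes and matrices}
The regularisation was constructed for the sphere in~\cite{Hoppe} and for the torus in~\cite{FFZ}. Bordemann, Meinrenken and Schlichenmaier~\cite{BMS} extended it to all compact quantisable K\"ahler manifolds, and Arnlind, Hoppe and Huisken~\cite{AHH} developed matrix versions of the basic geometric invariants of a surface. These results concern fixed smooth functions. They show that~\eqref{MM} is consistent with~\eqref{M}, but they do not give stability. Agreement of the dynamics has been verified for symmetric families on which both systems reduce to ordinary differential equations; see, for example,~\cite{KT1,AHT}. On the continuum side, Allen, Andersson and Restuccia~\cite{AAR} proved local well-posedness by using the constraint to pass from~\eqref{M} to a hyperbolic system.

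The physics literature identifies two sources of instability: the spikes of de Wit, L\"uscher and Nicolai~\cite{dWLN}, and the recombination of intersecting branes~\cite{HN}. Theorem~\ref{main} shows that the first does not affect the limit in the energy norm, and Theorem~\ref{sharp} shows that the second does. To the author's knowledge, convergence for general solutions has not previously been proved in any genus, even for short times.

\subsubsection{Semiclassical convergence and modulated energies}
The scheme of the proof comes from Smith's work on the limit from Hartree to Vlasov~\cite{Smith}. There the commutator and Poisson evolutions are put into a common form, the leading term of the energy estimate is cancelled by antisymmetry uniformly in $\hbar$, and the defect is charged to the smoother solution. Symmetric ordering makes this defect $O(\hbar^2)$. Other recent strong limits for Hartree dynamics appear in~\cite{HKR,HH}, and the convergence of the matrix approximation of the two-dimensional Euler equation is studied in~\cite{Gallagher,MV}. All these equations are of first order in time, with a Hamiltonian obtained from the unknown by averaging or smoothing. In~\eqref{MM} the unknown fills every slot of a double commutator, and the scheme has to be modified.

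The modification belongs to the relative energy method~\cite{Dafermos,Brenier00}. Extending a smooth solution to the ambient space, in order to compare it with a rough one, is an idea used for moving curves by Jerrard and Smets~\cite{JS} and by Brenier and Duan~\cite{BD}; see also~\cite{Brenier04}. Symmetrically ordered functions of the matrices occur in the supergravity currents of Kabat and Taylor~\cite{KT2}. The identity used in Section~\ref{quantumsection} is the usual modulated energy identity for Schr\"odinger equations; see, for instance,~\cite{LZ}. The new step is to evaluate the extended fields on the non-commuting unknown, and to obtain from this a stability estimate independent of $N$.

\subsection{Outline of proof}
Subtracting $Qx$ from $X$ produces terms such as $\qb{Q\dot x_i}{X_j-Qx_j}$. These are derivatives of the error, which the energy does not control. The remedy is to compare $\dot X$ with $v(t,X)$ and $F(X)$ with $\omega(t,X)$. By an exact chain rule, the bracket of such a field with $X_j$ is linear in $F(X)$, with coefficients bounded uniformly in $N$.

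Section~\ref{euleriansection} sets up this formulation. Section~\ref{estimatesection} proves the $O(\hbar^r)$ error bounds and the cancellation, in the form of pointwise inequalities on $E$. These are integrated along trajectories in Section~\ref{convergencesection} and against a wave function in Section~\ref{quantumsection}. Section~\ref{sharpsection} is independent of both.

\section{Eulerian formulation}\label{euleriansection}
The two systems are now expressed through the fields $v$ and $\omega$. For an array $\omega_{ij}$, the $j$th column is denoted by $\omega^j:=(\omega_{kj})_{1\le k\le d}$.

\subsection{Membrane equation in Eulerian variables}

\begin{lemma}[Eulerian equations]\label{eulerlemma}
At every point $(t,x(t,\sigma))$,
\begin{align}
\p_tv_i+v\cdot\nabla_yv_i&=\sum_j\omega^j\cdot\nabla_y\omega_{ij},\label{Eulerv}\\
\p_t\omega_{ij}+v\cdot\nabla_y\omega_{ij}&=\omega^j\cdot\nabla_yv_i-\omega^i\cdot\nabla_yv_j.\label{Euleromega}
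\end{align}
\end{lemma}

\begin{proof}
The left-hand sides equal $\ddot x_i$ and $\p_t\{x_i,x_j\}$. For any smooth $\phi$, the chain rule gives
\begin{equation}\label{classicalchain}
\{\phi\circ x,x_j\}=(\omega^j\cdot\nabla_y\phi)\circ x.
\end{equation}
Apply this to~\eqref{M} with $\phi=\omega_{ij}$, and to $\p_t\{x_i,x_j\}=\{\dot x_i,x_j\}-\{\dot x_j,x_i\}$ with $\phi=v_i$ and $\phi=v_j$.
\end{proof}

\subsection{Matrix model in Eulerian variables}
The matrix counterpart of~\eqref{classicalchain} is one of the following identities. Write $[\phi]_k:=(2\pi)^{-d}\int|\xi|^k|\widehat\phi(\xi)|\,d\xi$.

\begin{lemma}[Properties of the Weyl calculus]\label{calculus}
Let $\phi\in C_c^\infty(\R^d;\R)$ and $X,X',Y\in E$.
\begin{enumerate}[label=(\roman*)]
\item\label{bounds} (Bounds) The derivative of $X\mapsto\phi(X)$ is
\begin{equation}\label{Dphi}
D\phi(X)Y=(2\pi)^{-d}\int_{\R^d}\widehat\phi(\xi)\int_0^1e^{is\xi\cdot X}(i\xi\cdot Y)e^{i(1-s)\xi\cdot X}\,ds\,d\xi.
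\end{equation}
Moreover, $\|\phi(X)\|\le[\phi]_0$, $|D\phi(X)Y|\le[\phi]_1|Y|$ and
\[
|D\phi(X)Y-D\phi(X')Y|\le[\phi]_2\,|X-X'|\,\|Y\|.
\]
\item\label{chain} (Chain rule) $\qb{\phi(X)}{X_j}=D\phi(X)F^j(X)$.
\item\label{gradient} (Gradients) The gradient of $X\mapsto\tau(\phi(X))$ is $(\nabla_y\phi)(X)$, and $\sum_i[X_i,(\p_{y_i}\phi)(X)]=0$.
\item\label{divergence} (Divergence) For $w\in C_c^\infty(\R^d;\R^d)$, the vector field $X\mapsto w(X)$ on $E$ satisfies
\[
|\nabla\dv w(X)|\le N^2[\nabla_y\cdot w]_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Formula~\eqref{Dphi} is Duhamel's formula for the derivative of the exponential. The exponentials are unitary and $|\xi\cdot Y|\le|\xi||Y|$. This gives the first two bounds in~\ref{bounds}, as well as
\begin{equation}\label{explip}
|e^{is\xi\cdot X}-e^{is\xi\cdot X'}|\le s|\xi||X-X'|,\qquad s\ge0.
\end{equation}
For the third bound, change the two exponentials in~\eqref{Dphi} one at a time, using~\eqref{explip},~\eqref{norms} and $\|\xi\cdot Y\|\le|\xi|\|Y\|$.

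For~\ref{chain}, differentiate $\phi(\Omega X\Omega^*)=\Omega\phi(X)\Omega^*$ along $\Omega=e^{isX_j/\hbar}$ at $s=0$.

The first claim in~\ref{gradient} follows by taking the trace of~\eqref{Dphi} and using cyclicity. The sum in the second claim equals $(2\pi)^{-d}\int i\widehat\phi(\xi)[\xi\cdot X,e^{i\xi\cdot X}]\,d\xi=0$.

For~\ref{divergence}, let $(B_a)$ be an orthonormal basis of the Hermitian matrices for $\ip{\cdot,\cdot}$. Then $\sum_aB_aBB_a=N^2\tau(B)I$ for every matrix $B$, and~\eqref{Dphi} gives
\[
\dv w(X)=\frac{N^2}{(2\pi)^{d}}\int_{\R^d}\widehat{\nabla_y\cdot w}(\xi)\int_0^1\tau\big(e^{is\xi\cdot X}\big)\tau\big(e^{i(1-s)\xi\cdot X}\big)\,ds\,d\xi.
\]
By~\eqref{explip}, the product of the two traces is $|\xi|$-Lipschitz in $X$.
\end{proof}

\subsection{Difference evolution}
From here on, $v$ and $\omega$ are evaluated at $(t,X)$ unless another argument is shown. On $[0,T]\times E$, define
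\begin{equation}\label{Gb}
G:=F(X)-\omega,\qquad b:=\tfrac14|G|^2,
\end{equation}
together with the vector field $\mathsf a$ and the function $\mathsf c$ given by
\begin{equation}\label{ac}
\mathsf a:=\nabla(b-U)-\p_tv-Dv\,v,\qquad \mathsf c:=\p_tb+\ip{v,\nabla b}.
\end{equation}
Let $X(t)$ solve~\eqref{MM} and put $p:=\dot X-v$. Then $\dot p=-\nabla U-\p_tv-Dv\,v-Dv\,p$ and $\frac d{dt}b=\mathsf c+\ip{p,\nabla b}$. Consequently,
\begin{equation}\label{difference}
\frac d{dt}\Big(\tfrac12|p|^2+b\Big)=-\ip{p,Dv\,p}+\ip{p,\mathsf a}+\mathsf c.
\end{equation}
The first term on the right is bounded by Lemma~\ref{calculus}~\ref{bounds}. It remains to estimate $\mathsf a$ and $\mathsf c$.

\section{Semiclassical error and energy estimates}\label{estimatesection}

\subsection{Semiclassical error estimates}
On a regularised surface, the two ways of producing matrices agree to order $\hbar^r$. When $r=2$ this relies on the symmetry of~\eqref{Dphi} under $s\mapsto1-s$, which plays the part of the centred difference in~\cite{Smith}.

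\begin{lemma}[Compatibility of the two calculi]\label{compat}
Let $z,u\in C^\infty(\Sigma;\R^d)$ and $\phi\in C_c^\infty(\R^d;\R)$. Then
\[
\|\phi(Qz)-Q(\phi\circ z)\|+\big\|D\phi(Qz)Qu-Q\big(u\cdot(\nabla_y\phi)\circ z\big)\big\|\le C\hbar^r,
\]
where $C$ is uniform for $z,u$ in bounded subsets of $C^\infty$ and $\phi$ in bounded subsets of $C_c^\infty$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^d$ and set $f:=\xi\cdot z$ and $g:=\xi\cdot u$. For $s\in[0,1]$, every $C^k$ norm of $f$, $g$ and $e^{isf}$ grows at most polynomially in $\xi$. Let $\mathcal O$ denote any matrix of operator norm at most $C\hbar^r(1+|\xi|)^M$, where $M$ depends only on $m$. Such terms contribute $O(\hbar^r)$ after integration against $\widehat\phi$.

Since $\{f,e^{isf}\}=0$, the product rule~\eqref{R2} gives
\[
\frac d{ds}\Big(e^{-isQf}Q(e^{isf})\Big)=ie^{-isQf}\big(Q(fe^{isf})-Qf\,Q(e^{isf})\big)=\mathcal O.
\]
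As $Q1=I$, it follows that
\begin{equation}\label{expcompat}
e^{isQf}=Q(e^{isf})+\mathcal O,\qquad s\in[0,1].
\end{equation}
Integrating the case $s=1$ against $\widehat\phi$ bounds the first term of the statement.

For the second term, note that
\[
\{e^{isf},g\}\,e^{i(1-s)f}+\{e^{isf}g,e^{i(1-s)f}\}=i(2s-1)\,e^{if}\{f,g\}.
\]
Hence~\eqref{expcompat},~\eqref{R1} and two applications of~\eqref{R2} yield
\[
e^{isQf}\,Qg\,e^{i(1-s)Qf}=Q(ge^{if})-\frac\hbar2(2s-1)\,Q\big(e^{if}\{f,g\}\big)+\mathcal O.
\]
The term of order $\hbar$ has zero integral over $s\in[0,1]$. Substitution into~\eqref{Dphi} completes the proof.
\end{proof}

The Lipschitz bounds of Lemma~\ref{calculus} carry this from $Qx(t)$ to an arbitrary configuration.

\begin{proposition}[Error bounds]\label{errorprop}
Let $\phi$ and $w$ range over bounded subsets of $C_c^\infty(\R^d;\R)$ and $C_c^\infty(\R^d;\R^d)$. For all $t\in[0,T]$ and $X\in E$, with $x=x(t,\cdot)$,
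\[
|\phi(X)-Q(\phi\circ x)|+\big|D\phi(X)w(X)-Q\big((w\cdot\nabla_y\phi)\circ x\big)\big|\lesssim|X-Qx|+\hbar^r.
\]
In particular,
\begin{equation}\label{fieldsclose}
|v(t,X)-Q\dot x|+|\omega(t,X)-Q\{x,x\}|\lesssim|X-Qx|+\hbar^r.
\end{equation}
\end{proposition}

\begin{proof}
The bound on the first term follows from $|\phi(X)-\phi(Qx)|\le[\phi]_1|X-Qx|$ and Lemma~\ref{compat}. It implies~\eqref{fieldsclose}. With $u:=w\circ x$, the second difference is
\[
D\phi(X)\big(w(X)-Qu\big)+\big(D\phi(X)-D\phi(Qx)\big)Qu+\Big(D\phi(Qx)Qu-Q\big(u\cdot(\nabla_y\phi)\circ x\big)\Big).
\]
The first summand is controlled by Lemma~\ref{calculus}~\ref{bounds} and the bound just proved, applied to the components of $w$. The second is controlled by Lemma~\ref{calculus}~\ref{bounds} and $\|Qu\|\lesssim1$. The third is covered by Lemma~\ref{compat}.
\end{proof}

\subsection{Cancellation of the singular terms}
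Cyclicity of the trace gives, for Hermitian matrices,
\begin{equation}\label{antisym}
\ip{B,\qb{Y}{B'}}=-\ip{Y,\qb{B}{B'}}.
\end{equation}
Both $\nabla b$ and $\nabla U$ contain the bracket $\qb{G_{ij}}{X_j}$, which may be as large as $\hbar^{-1}|G|$. Only their difference enters $\mathsf a$. The remaining bracket is moved onto the smooth field $\omega$ by~\eqref{antisym}.

\begin{proposition}[Pointwise energy bounds]\label{key}
For all $t\in[0,T]$ and $X\in E$,
\[
|\mathsf a|\lesssim|G|+\varrho+\hbar^r,\qquad |\mathsf c|\lesssim|G|\big(|G|+\varrho+\hbar^r\big).
\]
\end{proposition}

\begin{proof}
By equivariance, $|\mathsf a|$, $\mathsf c$ and $|G|$ are gauge invariant. After a gauge transformation it may therefore be assumed that $\varrho=|X-Qx(t)|$. For $Y\in E$,
\begin{equation}\label{DF}
DF_{ij}(X)Y=\qb{Y_i}{X_j}-\qb{Y_j}{X_i}.
\end{equation}

\emph{Step 1: the vector field $\mathsf a$.}
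Since $b-U=-\frac12\ip{F,\omega}+\frac14|\omega|^2$,
\[
\ip{\nabla(b-U),Y}=-\tfrac12\ip{\omega,DF\,Y}-\tfrac12\ip{G,D\omega\,Y}.
\]
Use in turn~\eqref{DF} with $\omega_{ij}=-\omega_{ji}$, the identity~\eqref{antisym} and Lemma~\ref{calculus}~\ref{chain}:
\[
-\tfrac12\ip{\omega,DF\,Y}=-\sum_{i,j}\ip{\omega_{ij},\qb{Y_i}{X_j}}=\sum_{i,j}\ip{Y_i,\qb{\omega_{ij}}{X_j}}=\sum_{i,j}\ip{Y_i,D\omega_{ij}F^j}.
\]
Substituting $F^j=\omega^j+G^j$ gives
\begin{equation}\label{aformula}
\ip{\mathsf a,Y}=\sum_i\ip{Y_i,\mathcal R_i}+\sum_{i,j}\ip{Y_i,D\omega_{ij}G^j}-\tfrac12\ip{G,D\omega\,Y},
\end{equation}
where
\[
\mathcal R_i:=\sum_jD\omega_{ij}\,\omega^j-\p_tv_i-Dv_i\,v.
\]
The last two terms in~\eqref{aformula} are $O(|G||Y|)$ by Lemma~\ref{calculus}~\ref{bounds}. By Proposition~\ref{errorprop}, $\mathcal R_i$ lies within $C(\varrho+\hbar^r)$ of
\[
Q\Big[\Big(\sum_j\omega^j\cdot\nabla_y\omega_{ij}-\p_tv_i-v\cdot\nabla_yv_i\Big)\circ x\Big],
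\]
and this matrix vanishes by~\eqref{Eulerv}. The bound on $\mathsf a$ follows.

\emph{Step 2: the function $\mathsf c$.}
By definition, $\mathsf c=\frac12\ip{G,DF\,v-\p_t\omega-D\omega\,v}$. By~\eqref{DF} and Lemma~\ref{calculus}~\ref{chain}, $DF_{ij}\,v=Dv_iF^j-Dv_jF^i$. Therefore
\[
\mathsf c=\tfrac12\sum_{i,j}\ip{G_{ij},\,Dv_iG^j-Dv_jG^i+\mathcal R_{ij}},\qquad
\mathcal R_{ij}:=Dv_i\,\omega^j-Dv_j\,\omega^i-\p_t\omega_{ij}-D\omega_{ij}\,v.
\]
As in Step~1, Proposition~\ref{errorprop} and~\eqref{Euleromega} give $|\mathcal R_{ij}|\lesssim\varrho+\hbar^r$, while the other terms are $O(|G|^2)$.
\end{proof}

\section{Large-$N$ convergence}\label{convergencesection}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: the modulated energy.}
Along a solution of~\eqref{MM}, set $p:=\dot X-v(t,X)$ and
\[
\mathcal E(t):=\tfrac12|p|^2+\tfrac14|G|^2+\tfrac12|X-Qx|^2.
\]
By~\eqref{fieldsclose},
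\begin{equation}\label{equivalence}
e(t)^2\lesssim\mathcal E(t)+\hbar^{2r},\qquad \mathcal E(t)\lesssim e(t)^2+\hbar^{2r}.
\end{equation}

\emph{Step 2: the Gr\"onwall argument.}
Identity~\eqref{difference} gives
\[
\dot{\mathcal E}=-\ip{p,Dv\,p}+\ip{p,\mathsf a}+\mathsf c+\ip{X-Qx,\ p+v-Q\dot x}.
\]
The first term is bounded by Lemma~\ref{calculus}~\ref{bounds}, the next two by Proposition~\ref{key} and $\varrho\le|X-Qx|$, and the last by~\eqref{fieldsclose}. Hence $\dot{\mathcal E}\le C(\mathcal E+\hbar^{2r})$, and
\[
\mathcal E(t)+\hbar^{2r}\le e^{Ct}\big(\mathcal E(0)+\hbar^{2r}\big).
\]
Together with~\eqref{equivalence}, this proves~\eqref{mainestimate}.

\emph{Step 3: the initial data.}
In both cases $|F(X(0))-Q\{x,x\}(0)|\lesssim\hbar^r$ by~\eqref{R3}. This settles case~\ref{casea}. In case~\ref{caseb}, Lemmas~\ref{compat} and~\ref{fields} give $|\dot X(0)-Q\dot x(0)|\lesssim\hbar^r$. The Gauss constraint holds at $t=0$ by Lemma~\ref{calculus}~\ref{gradient}, and is preserved by the flow.
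\end{proof}

\section{Optimality of the rate and failure at self-intersections}\label{sharpsection}
In this section $\Sigma=\T^2=(\R/2\pi\Z)^2$, $\hbar=2\pi/N$, and $Q$ is the fuzzy torus of Appendix~\ref{torus}. The notation $e_k$ and $\delta_a$ is taken from there.

\subsection{The Clifford torus}

\begin{proof}[Proof of Theorem~\ref{sharp}~\ref{sharpi}]
Let $z:=(\cos\sigma_1,\sin\sigma_1,\cos\sigma_2,\sin\sigma_2)$ and $\kappa:=\frac2\hbar\sin\frac\hbar2$. The matrices $Qz_1$ and $Qz_2$ commute. By~\eqref{sine},
\[
\sum_{j=3,4}\qb{\qb{Qe_{(1,0)}}{Qz_j}}{Qz_j}=\frac12\sum_\pm\qb{\qb{Qe_{(1,0)}}{Qe_{(0,\pm1)}}}{Qe_{(0,\mp1)}}=-\kappa^2Qe_{(1,0)}.
\]
The same holds with the two angles exchanged, so $-\nabla U(Qz)=-\kappa^2Qz$. The Poisson version of this computation has $\kappa=1$.

Let $\ddot\lambda=-\lambda^3$ with $\lambda(0)=1$ and $\dot\lambda(0)=0$, and choose $T$ so that $\lambda>0$ on $[0,T]$. Then $x=\lambda(t)z$ is an embedded solution, and~\eqref{constraint} holds with $\zeta=0$. The matrix solution in case~\ref{casea} is $X=\lambda(\kappa t)Qz$. Since $|Qz|^2=2$ and $1-\kappa=\hbar^2/24+O(\hbar^4)$,
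\[
\hbar^{-2}|X(t)-Qx(t)|\to\frac{\sqrt2}{24}\,t\,|\dot\lambda(t)|,
\]
which is positive for $t\in(0,T]$.
\end{proof}

\subsection{Reconnection of a figure-eight torus}
The idea is to cut the surface along its double curve and reglue it into two closed pieces. This costs almost no energy, but each piece then conserves its own momentum. In the smooth solution, by contrast, the two pieces attract each other.

\begin{proof}[Proof of Theorem~\ref{sharp}~\ref{sharpii}]
Write $\mathsf m(f)$ for the mean of a function $f$ over $\T^2$.

\emph{Step 1: the membrane.}
Let $R(s):=2+\sin2s$ and $Z(s):=\sin s$, and take
\[
x(0,\sigma):=\big(R(\sigma_1)\cos\sigma_2,\ R(\sigma_1)\sin\sigma_2,\ Z(\sigma_1)\big),\qquad\dot x(0)=0.
\]
The profile $(R,Z)$ is a regular curve in $\{R\ge1\}$. Its only double point occurs at $s=0$ and $s=\pi$, where the tangents are $(2,1)$ and $(2,-1)$. Thus $x(0,\cdot)$ is an immersion with one transverse circle of double points. The Cauchy--Kovalevskaya theorem gives an analytic solution of~\eqref{M}, which remains an immersion for a short time.

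Direct computation gives $\ddot x_3(0)=(R^2Z')'(\sigma_1)$. The integral of $(R^2Z')'$ equals $-8$ over $[0,\pi]$, where $Z\ge0$, and $8$ over $[\pi,2\pi]$, where $Z\le0$. By dominated convergence, as $t\to0$,
\[
\mathsf m(|x_3(t)|)-\mathsf m(|x_3(0)|)=\frac{t^2}2\,\mathsf m\big(\sgn(Z)\,\ddot x_3(0)\big)+o(t^2)=-\frac4\pi t^2+o(t^2).
\]
Hence, for $T$ small enough,
\begin{equation}\label{contracts}
\mathsf m(|x_3(0)|)-\mathsf m(|x_3(t)|)\ge t^2,\qquad t\in[0,T].
\end{equation}

\emph{Step 2: the reconnected matrices.}
Let $N=2n$, so that $\hbar n=\pi$. Put $A:=Qx(0)$ and $W:=A_1+iA_2$. By~\eqref{torusdef},
\[
A_3\delta_a=Z(\hbar a)\,\delta_a,\qquad W\delta_a=R\big(\hbar(a-\tfrac12)\big)\,\delta_{a-1}.
\]
Let $\Theta$ be the permutation matrix exchanging $\delta_0$ and $\delta_n$. Define Hermitian data by
\[
X_1(0)+iX_2(0):=\Theta W,\qquad X_3(0):=A_3,\qquad\dot X(0):=0.
\]
They satisfy~\eqref{Gauss}.

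Since $Z(0)=Z(\pi)$ and $R$ is $\pi$-periodic, $\Theta$ commutes with the diagonal matrices $A_3$ and $WW^*$. It follows that $[\Theta W,(\Theta W)^*]=[W,W^*]$, that is, $F_{12}(X(0))=F_{12}(A)$. It also follows that
\[
(F_{31}+iF_{32})(X(0))=\Theta\,(F_{31}+iF_{32})(A).
\]
Now $|\Theta-I|=2N^{-1/2}$, while $\|A\|+\|F(A)\|\lesssim1$ and $|F(A)-Q\{x,x\}(0)|\lesssim\hbar^2$ by~\eqref{R1} and~\eqref{R3}. Therefore $e(0)\lesssim N^{-1/2}$.

\emph{Step 3: a conserved quantity.}
Let $S$ be the diagonal matrix equal to $1$ on $\delta_1,\dots,\delta_n$ and to $-1$ on $\delta_{n+1},\dots,\delta_{2n}$. The matrix $\Theta W$ acts as a weighted cyclic shift on each of these two groups, so $S$ commutes with every $X_j(0)$. Then $SX(t)S$ solves~\eqref{MM} with the same data as $X(t)$, and $S$ commutes with $X_j(t)$ for all $t$. By cyclicity,
\[
\tau(S\ddot X_3)=\sum_j\tau\big(S\qb{F_{3j}}{X_j}\big)=0.
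\]
Let $\|B\|_1:=\tau((B^*B)^{1/2})$, a unitarily invariant norm with $\|B\|_1\le|B|$. Since $\dot X(0)=0$ and $SA_3\ge0$,
\[
\|X_3(t)\|_1\ge\tau(SX_3(t))=\tau(SA_3)=\|Qx_3(0)\|_1.
\]
Consequently, for every unitary $\Omega$,
\begin{equation}\label{lower}
|X(t)-\Omega\,Qx(t)\,\Omega^*|\ge\|Qx_3(0)\|_1-\|Qx_3(t)\|_1.
\end{equation}

\emph{Step 4: passage to the limit.}
For real smooth $f$, the bounds~\eqref{R1}, \eqref{R2} and the limit~\eqref{torustrace} give $\tau((Qf)^k)\to\mathsf m(f^k)$ for each $k\ge0$. The spectra of $Qf$ are uniformly bounded, so polynomial approximation of the absolute value gives $\|Qf\|_1\to\mathsf m(|f|)$. Combining~\eqref{lower} with~\eqref{contracts} proves~\eqref{failure}.
\end{proof}

\section{The quantised matrix model}\label{quantumsection}
Proposition~\ref{key} holds at every point of $E$, so it can be integrated against a wave function. In this section the inner product is extended sesquilinearly to the complexification of the real space $E$, and integrals are taken over $E$.

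\subsection{Balance laws}
Since $U$ is continuous and non-negative, $\mathbf H$ is essentially self-adjoint on $C_c^\infty(E)$~\cite[Theorem~X.28]{RS}. Its form domain consists of the $\psi\in H^1$ with $U^{1/2}\psi\in L^2$. The flow is continuous on this domain and conserves the norm and the energy $\int\frac{\ep^2}2|\nabla\psi|^2+U|\psi|^2$.

Let $J:=\ep\Im(\bar\psi\nabla\psi)$. For a Lipschitz function $\beta(t,X)$ and a smooth vector field $w(t,X)$, both compactly supported in $X$, the conservation laws for mass and momentum read
\begin{align}
\frac d{dt}\int\beta|\psi|^2&=\int\p_t\beta\,|\psi|^2+\ip{\nabla\beta,J},\label{mass}\\
\frac d{dt}\int\ip{w,J}&=\int\ip{\p_tw,J}+\ep^2\Re\ip{\nabla\psi,Dw\,\nabla\psi}+\frac{\ep^2}4\ip{\nabla\dv w,\nabla|\psi|^2}-\ip{w,\nabla U}|\psi|^2.\label{momentum}
\end{align}
They are understood after integration in time. For data in the domain of $\mathbf H$, the solution lies in $C^1_tL^2\cap C_tH^2_{\rm loc}$ and they follow by integration by parts. They extend to the form domain by density. Applying~\eqref{mass} to truncations of $|X|^2$ and using Gr\"onwall's inequality shows that $|X|\psi$ stays bounded in $L^2$ on $[0,T]$ when $\psin\in\mathcal D$.

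For such solutions,~\eqref{mass} and~\eqref{momentum} remain valid for
\begin{equation}\label{choice}
w:=v,\qquad\beta:=\tfrac12|v|^2+b-U+\tfrac12\varrho^2.
\end{equation}
Indeed, at fixed $N$ the fields $v$, $\omega$ and their derivatives are bounded on $E$, and $b-U=-\frac12\ip{F,\omega}+\frac14|\omega|^2$. Hence, almost everywhere,
\[
|\beta|+|\p_t\beta|\le C_N(1+|X|^2+U^{1/2}),\qquad|\nabla\beta|\le C_N(1+|X|+U^{1/2}),\qquad|\nabla U|\le C_N|X|U^{1/2}.
\]
A cut-off at $|X|\sim L$ can therefore be removed by dominated convergence as $L\to\infty$. The constants $C_N$ play no further role.

\subsection{The joint limit}

\begin{proof}[Proof of Theorem~\ref{quantum}]
\emph{Step 1: the modulated energy identity.}
With $\beta$ as in~\eqref{choice},
\[
\mathcal E_\ep=\int\Big(\frac{\ep^2}2|\nabla\psi|^2+U|\psi|^2\Big)-\int\ip{v,J}+\int\beta|\psi|^2,
\]
and the first integral is constant in time. Set $P:=(-i\ep\nabla-v)\psi$ and $j:=\Re(\bar\psi P)=J-v|\psi|^2$. Then
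\begin{align*}
\ep^2\Re\ip{\nabla\psi,Dv\,\nabla\psi}&=\Re\ip{P,Dv\,P}+\ip{j,Dv\,v}+\ip{v,Dv\,J},\\
\ip{\nabla\tfrac12|v|^2,J}&=\ip{v,Dv\,J},\qquad\ep\nabla|\psi|^2=-2\Im(\bar\psi P).
\end{align*}
Inserting these relations into~\eqref{mass} and~\eqref{momentum}, and recalling~\eqref{ac}, gives
\begin{equation}\label{quantumidentity}
\begin{split}
\dot{\mathcal E}_\ep=\int&-\Re\ip{P,Dv\,P}+\ip{\mathsf a+\nabla\tfrac12\varrho^2,\,j}+\Big(\mathsf c+\p_t\tfrac12\varrho^2+\ip{v,\nabla\tfrac12\varrho^2}\Big)|\psi|^2\\
&+\frac\ep2\ip{\nabla\dv v,\Im(\bar\psi P)}.
\end{split}
\end{equation}

\emph{Step 2: stability.}
The function $\varrho^2$ is locally Lipschitz. At a point of differentiability with $0<t<T$, let $\Omega$ attain the minimum and put $A(t):=\Omega\,Qx(t)\,\Omega^*$. Then $|X-A(t)|^2$ touches $\varrho^2$ from above, so the two functions have the same first derivatives there. By~\eqref{fieldsclose} and equivariance,
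\[
|\nabla\tfrac12\varrho^2|=\varrho,\qquad\big|\p_t\tfrac12\varrho^2+\ip{v,\nabla\tfrac12\varrho^2}\big|=|\ip{X-A,\,v-\dot A}|\lesssim\varrho(\varrho+\hbar^r).
\]
Use these bounds in~\eqref{quantumidentity}, together with $|j|\le|\psi||P|$, Proposition~\ref{key} and Lemma~\ref{calculus}~\ref{bounds} and~\ref{divergence}. The result is
\[
\dot{\mathcal E}_\ep\lesssim\int|P|^2+\big(|G|+\varrho+\hbar^r+\ep N^2\big)^2|\psi|^2\lesssim\mathcal E_\ep+\hbar^{2r}+\ep^2N^4.
\]
Gr\"onwall's inequality yields~\eqref{quantumestimate}.

\emph{Step 3: singlet initial states.}
Let now $A:=Qx(0)$. Let $\gamma$ be the centred Gaussian density on $E$ with variance $\theta:=\ep/N$ in each direction. With $d\Omega$ the normalised Haar measure and $\phi_0$ as in Lemma~\ref{fields}, define
\[
\mu(X):=\int_{\mathrm U(N)}\gamma(X-\Omega A\Omega^*)\,d\Omega,\qquad\psin(X):=e^{i\tau(\phi_0(X))/\ep}\sqrt{\mu(X)}.
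\]
This is a normalised singlet with Gaussian decay. By Lemma~\ref{calculus}~\ref{gradient},
\begin{equation}\label{initialenergy}
\mathcal E_\ep(0)=\frac{\ep^2}2\int|\nabla\sqrt\mu|^2+\int\Big(\tfrac12|(\nabla_y\phi_0)(X)-v|^2+\tfrac14|G|^2+\tfrac12\varrho^2\Big)\mu.
\end{equation}
The Cauchy--Schwarz inequality in $\Omega$ gives
\[
\int|\nabla\sqrt\mu|^2\le\int|\nabla\sqrt\gamma|^2=\frac{dN^2}{4\theta}.
\]
Thus $\psin\in\mathcal D$, and the first term in~\eqref{initialenergy} is $O(\ep N^3)$.

The bracket in the second term is gauge invariant. Its integral against $\mu$ is therefore its expectation at $X=A+Y$, where $Y$ has law $\gamma$. At such a point $\varrho\le|Y|$. Proposition~\ref{errorprop} shows that $(\nabla_y\phi_0)(X)$ and $v(0,X)$ both lie within $C(|Y|+\hbar^r)$ of $Q\dot x(0)$. Furthermore,~\eqref{norms} and $\|A\|\lesssim1$ give
\[
|F(A+Y)-F(A)|\lesssim N|Y|+N^{3/2}|Y|^2,
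\]
so that $|G|\lesssim N|Y|+N^{3/2}|Y|^2+\hbar^r$ by~\eqref{R3} and~\eqref{fieldsclose}. Finally, $\mathbb E|Y|^2=d\ep N$ and $\mathbb E|Y|^4\le3(d\ep N)^2$. Altogether,
\[
\mathcal E_\ep(0)\lesssim\hbar^{2r}+\ep N^3+\ep^2N^5.
\]
When $\ep N^3\le1$, both $\ep^2N^5$ and $\ep^2N^4$ are at most $\ep N^3$, and~\eqref{singletestimate} follows from~\eqref{quantumestimate}.
\end{proof}

\appendix
\section{Examples of matrix regularisations}\label{examples}

\subsection{The fuzzy torus}\label{torus}
Let $\Sigma=\T^2$ with $\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g$, and let $\hbar=2\pi/N$. Write $e_k(\sigma):=e^{ik\cdot\sigma}$ and $k\wedge\ell:=k_1\ell_2-k_2\ell_1$, so that $\{e_k,e_\ell\}=-(k\wedge\ell)e_{k+\ell}$. On $\C^N$, with standard basis $(\delta_a)_{a\in\Z/N\Z}$, define
\begin{equation}\label{torusdef}
Qe_k\,\delta_a:=e^{i\hbar k_1(a-k_2/2)}\delta_{a-k_2},\qquad Q\Big(\sum_kf_ke_k\Big):=\sum_kf_k\,Qe_k.
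\end{equation}
Each $Qe_k$ is unitary, and multiplying out gives the relations of~\cite{FFZ},
\begin{equation}\label{sine}
Qe_k\,Qe_\ell=e^{-\frac{i\hbar}2k\wedge\ell}\,Qe_{k+\ell},\qquad\qb{Qe_k}{Qe_\ell}=-\frac2\hbar\sin\Big(\frac\hbar2\,k\wedge\ell\Big)Qe_{k+\ell}.
\end{equation}
In particular $(Qe_k)^*=Qe_{-k}$. Since
\[
|e^{-is}-1+is|\le\frac{s^2}2,\qquad|\sin s-s|\le\frac{|s|^3}6,\qquad\sum_k(1+|k|)^3|f_k|\lesssim\|f\|_{C^5},
\]
the bounds~\eqref{R1}--\eqref{R3} hold with $r=2$ and $m=5$. Moreover, $\tau(Qe_k)=0$ unless $k\in N\Z^2$, so for smooth $f$
\begin{equation}\label{torustrace}
\tau(Qf)\to f_0\qquad\text{as }N\to\infty.
\end{equation}

\subsection{Surfaces of arbitrary genus}
Choose a complex structure on $\Sigma$ compatible with the area form. Let $L$ be a Hermitian holomorphic line bundle of degree one whose curvature is a constant multiple of that form. For large $k$, the holomorphic sections of $L^k$ form a space of dimension $N=k+1-\operatorname{genus}(\Sigma)$. Let $Qf$ be multiplication by $f$ followed by orthogonal projection onto this space, and let $\hbar:=\operatorname{area}(\Sigma)/(2\pi k)$. The theorem of Bordemann, Meinrenken and Schlichenmaier~\cite{BMS,Schlichenmaier} states that $\|Qf\|\le\sup|f|$, that $\tau(Qf)$ tends to the mean of $f$, and that
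\[
\|Qf\,Qg-Q(fg)\|=O(\hbar),\qquad\|\qb{Qf}{Qg}-Q\{f,g\}\|=O(\hbar)
\]
for each fixed pair of smooth functions. The opposite sign convention for the bracket is accommodated by transposing $Q$.

The finite-order bounds in Definition~\ref{regdef} follow from these statements. The remainders in~\eqref{R2} and~\eqref{R3}, divided by $\hbar^r$, are continuous bilinear maps on the Fr\'echet space $C^\infty(\Sigma)$, and they are bounded in $N$ at each pair $(f,g)$. By the uniform boundedness principle they are bounded by $C_0\|f\|_{C^m}\|g\|_{C^m}$ for some $C_0$ and $m$. This gives a regularisation of order one.

For order two, twist $L^k$ by a square root of the canonical bundle, and label Toeplitz operators by their normalised symbols. This amounts to correcting $f$ by $\hbar$ times a fixed multiple of its Laplacian. Charles~\cite{Charles} proved that the remainders in~\eqref{R2} and~\eqref{R3} are then $O(\hbar^2)$ for fixed $f$ and $g$. The same uniform boundedness argument gives a regularisation of order two on every $\Sigma$.

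\begin{thebibliography}{99}

\bibitem{AAR} P.~T. Allen, L.~Andersson and A.~Restuccia, \emph{Local well-posedness for membranes in the light cone gauge}, Comm. Math. Phys. \textbf{301} (2011), 383--410.

\bibitem{Anderson} R.~F.~V. Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem{AHH} J.~Arnlind, J.~Hoppe and G.~Huisken, \emph{Multi-linear formulation of differential geometry and matrix regularizations}, J. Differential Geom. \textbf{91} (2012), 1--39.

\bibitem{AHT} J.~Arnlind, J.~Hoppe and S.~Theisen, \emph{Spinning membranes}, Phys. Lett. B \textbf{599} (2004), 118--128.

\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H. Shenker and L.~Susskind, \emph{M theory as a matrix model: a conjecture}, Phys. Rev. D \textbf{55} (1997), 5112--5128.

\bibitem{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. \textbf{165} (1994), 281--296.

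\bibitem{Brenier00} Y.~Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations \textbf{25} (2000), 737--754.

\bibitem{Brenier04} Y.~Brenier, \emph{Hydrodynamic structure of the augmented Born--Infeld equations}, Arch. Ration. Mech. Anal. \textbf{172} (2004), 65--91.

\bibitem{BD} Y.~Brenier and X.~Duan, \emph{From conservative to dissipative systems through quadratic change of time, with application to the curve-shortening flow}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 545--565.

\bibitem{Charles} L.~Charles, \emph{Symbolic calculus for Toeplitz operators with half-forms}, J. Symplectic Geom. \textbf{4} (2006), 171--198.

\bibitem{Dafermos} C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{dWHN} B.~de Wit, J.~Hoppe and H.~Nicolai, \emph{On the quantum mechanics of supermembranes}, Nuclear Phys. B \textbf{305} (1988), 545--581.

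\bibitem{dWLN} B.~de Wit, M.~L\"uscher and H.~Nicolai, \emph{The supermembrane is unstable}, Nuclear Phys. B \textbf{320} (1989), 135--159.

\bibitem{FFZ} D.~B. Fairlie, P.~Fletcher and C.~K. Zachos, \emph{Trigonometric structure constants for new infinite-dimensional algebras}, Phys. Lett. B \textbf{218} (1989), 203--206.

\bibitem{Gallagher} I.~Gallagher, \emph{Mathematical analysis of a structure-preserving approximation of the bidimensional vorticity equation}, Numer. Math. \textbf{91} (2002), 223--236.

\bibitem{HH} S.~Hadama and Y.~Hong, \emph{Strong semiclassical limit of the scattering states for the Hartree equation}, arXiv:2612.11215 (2026).

\bibitem{HKR} D.~Han-Kwan and F.~Rousset, \emph{Semiclassical limit of cubic nonlinear Schr\"odinger equations for mixed states}, arXiv:2510.21313 (2025).

\bibitem{HN} K.~Hashimoto and S.~Nagaoka, \emph{Recombination of intersecting D-branes by local tachyon condensation}, J. High Energy Phys. \textbf{06} (2003), 034.

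\bibitem{Hoppe} J.~Hoppe, \emph{Quantum theory of a massless relativistic surface and a two-dimensional bound state problem}, Ph.D. thesis, Massachusetts Institute of Technology, 1982.

\bibitem{JS} R.~L. Jerrard and D.~Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 1487--1515.

\bibitem{KT1} D.~Kabat and W.~Taylor, \emph{Spherical membranes in Matrix theory}, Adv. Theor. Math. Phys. \textbf{2} (1998), 181--206.

\bibitem{KT2} D.~Kabat and W.~Taylor, \emph{Linearized supergravity from Matrix theory}, Phys. Lett. B \textbf{426} (1998), 297--305.

\bibitem{LZ} F.~Lin and P.~Zhang, \emph{Semiclassical limit of the Gross--Pitaevskii equation in an exterior domain}, Arch. Ration. Mech. Anal. \textbf{179} (2006), 79--107.

\bibitem{MV} K.~Modin and M.~Viviani, \emph{Two-dimensional fluids via matrix hydrodynamics}, arXiv:2405.14282 (2024).

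\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Schlichenmaier} M.~Schlichenmaier, \emph{Berezin--Toeplitz quantization for compact K\"ahler manifolds. A review of results}, Adv. Math. Phys. (2010), Art. ID 927280.

\bibitem{Smith} M.~Smith, \emph{The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering}, arXiv:2607.22490 (2026).

\bibitem{Taylor} W.~Taylor, \emph{M(atrix) theory: matrix quantum mechanics as a fundamental theory}, Rev. Modern Phys. \textbf{73} (2001), 419--461.

\end{thebibliography}

\end{document}
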